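\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\aut}[1]{|\operatorname{Aut}(#1)|}

\title{An elementary proof of the Poisson law for small subgraphs\\ in degree-weighted multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Collet, de Panafieu, Gardy, Gittenberger and Ravelomanana that the number of copies of a strictly balanced multigraph, in a random multigraph weighted by its degrees, is asymptotically Poisson at the threshold.
Patchworks and saddle-point integrals are replaced by a crude lower bound on the probability that a sum of independent variables equals its mean.
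No complex analysis or local limit theorem is used, and the aperiodicity hypothesis of the original theorem is not needed.
For trees we assume that degree one is allowed, and we show that the original statement is false without some such assumption.
\end{abstract}

\section{Introduction}

The study of small subgraphs of random graphs goes back to Erd\H{o}s and R\'enyi~\cite{ER60}.
Bollob\'as~\cite{Bo81} and Karo\'nski and Ruci\'nski~\cite{KR83} proved that the number of copies of a strictly balanced graph has a Poisson limit at its threshold.
When the degrees are prescribed, the usual tool is the configuration model of Bollob\'as~\cite{Bo80}. Bordenave~\cite{Bor16} gives an account of subgraph counts in that model, and Kim, Sudakov and Vu~\cite{KSV07} treat regular graphs of growing degree.

The degrees may also be constrained without being prescribed.
Grimmett and Janson~\cite{GJ10} condition a sparse random graph on having all its degrees in a given set. They determine the empirical moments of the degrees, and then argue conditionally on the degree sequence.
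De Panafieu and Ramos~\cite{PR16} enumerate such graphs when the number of edges is fixed and linear in the number of vertices.
In the corresponding multigraph model the degrees form a balls-in-boxes allocation. Janson~\cite{Ja12} surveys these allocations, which are usually analysed through local limit theorems.

Collet, de Panafieu, Gardy, Gittenberger and Ravelomanana~\cite{C18} extended the Poisson law to multigraphs weighted by their degrees, with an average degree that may grow like a power of the number of vertices.
This is their Theorem~9; all references to~\cite{C18} are to the arXiv text.
Their proof encodes overlapping copies by patchworks, and applies inclusion--exclusion and Vitali's theorem.
Its analytic core, Lemma~6 there, evaluates a triple integral by two saddle-point estimates and Laplace's method.
That lemma is proved for a bounded saddle point, although the saddle point tends to infinity when the subgraph has density above one.

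Our goal is to prove this theorem by elementary means.
The degrees are independent variables conditioned on their sum, and all the difficulty lies in this conditioning.
We never find the asymptotic probability of the conditioning event.
A very rough lower bound is enough, because the events to be excluded are far less likely still.
The bound comes from interpolating between two independent samples and then resampling a few coordinates.

Several ingredients are borrowed.
Section~\ref{sec:general} is the classical moment argument of~\cite{Bo80,Bo81}, and passing through the empirical moments of the degrees is the plan of~\cite{GJ10}.
Dividing by the probability of a conditioning event is a standard device, as in Pittel's inequality (see~\cite{JLR00}). Exchanging one coordinate at a time is familiar from Lindeberg's method.
Our contribution is the lower bound (Proposition~\ref{prop:cost}) and the observation that it suffices for bounded and growing degrees alike.

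\subsubsection*{Overview of results}

Section~\ref{sec:model} defines the model.
Section~\ref{sec:general} reduces the Poisson law to an estimate on moments of the degrees.
Section~\ref{sec:main} states the main result, Theorem~\ref{th:main}, and proves it for every density at least one, which is the range addressed by the proof in~\cite{C18}.
The expected number of copies of any fixed multigraph is obtained on the way (Theorem~\ref{th:mean}).
Section~\ref{sec:ext} treats trees, gives the counterexample, and recovers Theorem~8 of~\cite{C18} on finite sets of weights.

Apart from textbook facts we use two results.
The first is the method of moments~\cite[Chapter~6]{JLR00}: if, for every $t$, the $t$-th factorial moments of a sequence of counting variables tend to $\lambda^t$, then the sequence has a Poisson limit law of parameter $\lambda$.
The second is Hoeffding's inequality~\cite{Ho63}: the average of $n$ independent variables with values in $[0,b]$ differs from its mean by more than $s$ with probability at most $2e^{-2ns^2/b^2}$.

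\section{Models and definitions}\label{sec:model}

\paragraph{Multigraphs and copies.}
An $(n,m)$-multigraph is a word $(v_1,\dots,v_{2m})$ on the vertex set $\{1,\dots,n\}$, whose $i$-th edge joins $v_{2i-1}$ to $v_{2i}$.
We write $n(H)$ and $m(H)$ for the numbers of vertices and edges of a multigraph $H$.
The number of subgraphs of $G$ isomorphic to $H$, ignoring labels and orientations, is $G[H]$.
Automorphisms act on vertices and half-edges, so a cycle of length $\ell\ge1$ has $2\ell$ of them.\footnote{If copies are required to respect orientations, replace $\aut{H}$ by $2^{m(H)}$ times the number of orientation-preserving automorphisms. The proofs of the theorems are unchanged.}

\paragraph{Density and balance.}
The density of $H$ is $m(H)/n(H)$.
A multigraph is \emph{strictly balanced} if each of its nonempty proper subgraphs has smaller density.
It is then connected, so it is a tree if its density is less than one.

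\paragraph{Weights.}
Fix weights $\delta_j\ge0$, and set
\[
 p_j=\frac{\delta_j}{j!},\qquad \Delta(x)=\sum_{j\ge0}p_jx^j,\qquad r=\min\{j: p_j>0\}.
\]
We assume throughout that $\Delta$ has infinite radius of convergence.
The random multigraph $G$ is an $(n,m)$-multigraph drawn with probability proportional to $\prod_v\delta_{\deg(v)}$.
Put $N=2m$ and $\rho=N/n$.
As in~\cite{C18}, $n$ and $m$ tend to infinity through values for which the total weight is positive and the equation
\[
 \chi\Delta'(\chi)/\Delta(\chi)=\rho
\]
has a unique positive solution $\chi$. In particular $\rho>r$.
All inequalities are meant for large $n$.

\paragraph{Degrees.}
Let $X,X_1,\dots,X_n$ be independent with $\PP(X=j)=p_j\chi^j/\Delta(\chi)$, and let $S=X_1+\dots+X_n$, so that $\EE S=N$.
There are $N!/\prod j_v!$ words with degrees $j_1,\dots,j_n$, and they all have the same weight.
Hence the degree sequence $(D_1,\dots,D_n)$ of $G$ has the law of $(X_1,\dots,X_n)$ given $S=N$.
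Given the degrees, $G$ is obtained by putting the $N$ half-edges in uniformly random order, so they are paired uniformly.

With $(x)_j=x(x-1)\cdots(x-j+1)$, define
\[
 \mu_j=\EE (X)_j=\frac{\chi^j\Delta^{(j)}(\chi)}{\Delta(\chi)},
 \qquad
 \lambda_n(H)=\frac{1}{\aut{H}}\,\frac{n^{n(H)}}{(2m)^{m(H)}}\prod_{v\in V(H)}\mu_{\deg(v)}.
\]
In the notation of~\cite{C18}, $\lambda_n(H)$ is $H(n,\frac1{2m},(\mu_j)_{j\ge0})$.

\section{Subgraphs in weighted multigraphs}\label{sec:general}

\subsection{Expected number of copies}

Let $H$ have $\ell$ edges and $k$ vertices, of degrees $a_1,\dots,a_k$, and set
\[
 W_H=\sum_{v_1,\dots,v_k\text{ distinct}}\ \prod_{i=1}^k(D_{v_i})_{a_i}.
\]

\begin{proposition}[Expected number, exact]\label{prop:exact}
For $m\ge \ell$,
\[
 \EE\bigl(G[H]\mid D_1,\dots,D_n\bigr)=\frac{W_H}{\aut{H}\,(N-1)(N-3)\cdots(N-2\ell+1)}.
\]
\end{proposition}

\begin{proof}
There are $W_H$ ways to map the vertices and half-edges of $H$ injectively to those of $G$, preserving incidence.
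Such a map prescribes $\ell$ disjoint pairs of half-edges. They all occur in the pairing with probability $1/((N-1)\cdots(N-2\ell+1))$.
Each copy of $H$ arises from $\aut{H}$ maps.
\end{proof}

Our task will be to establish, for all fixed $j$ and $H$, the estimates
\begin{equation}\tag{M}\label{M}
 \mu_j=O(\rho^j),\qquad n^{-k}\,\EE W_H=\prod_{i=1}^k\mu_{a_i}+o(\rho^{2\ell}).
\end{equation}
Since $\sum a_i=2\ell$, they imply, by Proposition~\ref{prop:exact},
\begin{equation}\label{eq:mean}
 \lambda_n(H)=O(\Phi_H),\qquad \EE G[H]=\lambda_n(H)+o(\Phi_H),
 \qquad\text{where }\Phi_H=n^{k}(m/n^2)^{\ell}.
\end{equation}

\subsection{Limit law}

\begin{proposition}[Poisson criterion]\label{prop:poisson}
Let $F$ be strictly balanced of density $d>0$, let $m=\Theta(n^{2-1/d})$, and assume~\eqref{M}.
Then $\lambda_n(F)$ is bounded and, for every fixed $t\ge0$,
\begin{equation}\label{eq:poisson}
 \PP(G[F]=t)=e^{-\lambda_n(F)}\frac{\lambda_n(F)^t}{t!}+o(1).
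\end{equation}
\end{proposition}

\begin{proof}
Put $f(H)=n(H)-m(H)/d$, so that $\Phi_H=\Theta(n^{f(H)})$.
We have $f(F)=0$, and $f>0$ on nonempty proper subgraphs of $F$.
Thus $\lambda_n(F)$ is bounded, and by passing to subsequences we may assume that it tends to some $\lambda$.

The variable $(G[F])_t$ counts $t$-tuples $(F_1,\dots,F_t)$ of distinct copies of $F$.
Sort them by the isomorphism type $H$ of their union.
There are finitely many types, and each contributes a constant multiple of $G[H]$.
If the copies are vertex-disjoint, then the constant is $t!$, $f(H)=0$ and $\aut{H}=t!\,\aut{F}^t$. By~\eqref{eq:mean}, the expected contribution is $\lambda_n(F)^t+o(1)$.

Otherwise, renumber the copies so that $F_1$ and $F_2$ meet.
Adding $F_i$ to the union $U$ of its predecessors decreases $f$ by $f(U\cap F_i)\ge0$, and $f(F_1\cap F_2)>0$.
Hence $f(H)<0$, and $\EE G[H]\to0$ by~\eqref{eq:mean}.
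So $\EE(G[F])_t\to\lambda^t$, and the method of moments applies.
\end{proof}

\section{Small subgraphs for an infinite set of weights}\label{sec:main}

In this section we assume that
\begin{equation}\tag{A}\label{A}
 \Delta'(x)/\Delta(x)\to c\in(0,\infty)\qquad\text{as }x\to+\infty.
\end{equation}

\begin{theorem}[Poisson law, degree weights]\label{th:main}
Assume~\eqref{A}. Let $F$ be a strictly balanced multigraph of density $d>0$, and let $m=\Theta(n^{2-1/d})$ tend to infinity.
If $F$ is a tree, assume also that $\delta_1>0$.
Then $\lambda_n(F)$ is bounded and~\eqref{eq:poisson} holds.
In particular, if $\lambda_n(F)\to\lambda$, then $G[F]$ has a Poisson limit law of parameter $\lambda$.
\end{theorem}

Theorem~9 of~\cite{C18} assumes the analogue of~\eqref{A} for all derivatives, and an aperiodicity condition~(C3), recalled in Section~\ref{sec:counter}. We need neither.
It does not list the assumption on $\delta_1$, but without that assumption it is false (Proposition~\ref{prop:counter}).

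\subsection{The cost of conditioning}\label{sec:cost}

In this subsection the only restriction on $m$ is $\rho\le n$. Set
\[
 R=1+\rho,\qquad L=\lceil\log^2n\rceil,\qquad K=RL.
\]
Write $\Delta(x)=x^r\Omega(x)$.
The function $\Omega'/\Omega$ is continuous on $[0,\infty)$ and tends to $c$, so it is bounded by some $C$.
The number $\rho-r=\chi\Omega'(\chi)/\Omega(\chi)$ is a positive multiple of $1/n$. Hence $\chi\ge n^{-2}$, and $\chi=O(R)$ because $c>0$.
Moreover $\Omega(\chi)\le\Omega(0)e^{C\chi}$ and $\EE e^X=e^r\Omega(e\chi)/\Omega(\chi)\le e^{r+2C\chi}$.
Therefore, uniformly in $j$,
\begin{equation}\label{eq:basic}
 \EE e^X=e^{O(R)},\qquad \PP(X=j)\ge p_j\,n^{-2j}e^{-O(R)}.
\end{equation}
The first estimate gives $\PP(X>y)\le e^{O(R)-y}$, and thus $\EE X^j=O(R^j)$ for fixed $j$.

We first bring the sum close to its target.

\begin{lemma}[Interpolation]\label{lem:near}
The event $A=\{N-K\le S\le N,\ \max_iX_i\le K\}$ has probability $\Omega(n^{-7})$.
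\end{lemma}

\begin{proof}
Markov's inequality gives $\PP(S\le N)\ge1/(N+1)=\Omega(n^{-2})$.
Also $N=\EE S\le N-1+\EE(S\mathbf 1_{S\ge N})$, so the Cauchy--Schwarz inequality gives $\PP(S\ge N)\ge1/\EE S^2=\Omega(n^{-4})$.

Take an independent copy $(X'_i)$ of $(X_i)$, with sum $S'$.
The probability that one of the $2n$ variables exceeds $K$ is at most $2ne^{O(R)-RL}$, which is smaller than any power of $n$.
So with probability $\Omega(n^{-6})$ we have $S\le N\le S'$ and no variable exceeds $K$.
In that case consider the vectors
\[
 (X'_1,\dots,X'_i,X_{i+1},\dots,X_n),\qquad 0\le i\le n.
\]
Consecutive sums differ by at most $K$, so the last vector whose sum is at most $N$ satisfies $A$.
Each of these $n+1$ vectors has the law of $(X_1,\dots,X_n)$, and the union bound finishes the proof.
\end{proof}

Next we show that $L$ variables can make up the difference exactly.
Let $\Sigma$ be the set of finite sums of numbers $j-r$ with $p_j>0$, and let $q$ be the greatest common divisor of these numbers.
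Then $\Sigma$ consists of multiples of $q$ and contains all large ones.
Since the total weight is positive, $N-rn\in\Sigma$.

\begin{lemma}[Greedy completion]\label{lem:greedy}
Uniformly for $u\in\Sigma$ with $u\le(L+1)K$,
\[
 \PP(X_1+\dots+X_L=rL+u)\ge e^{-O(RL^3)}.
\]
\end{lemma}

\begin{proof}
We claim that for every large $u$ there is a degree $j$ with
\begin{equation}\label{eq:good}
 u/4\le j-r\le u/2\qquad\text{and}\qquad p_j\ge u^{-u}.
\end{equation}
Let $\PP(Y_x=j)=p_jx^j/\Delta(x)$. By~\eqref{A}, for every real $\theta$,
\[
 \log\EE e^{\theta Y_x/x}=\int_x^{xe^{\theta/x}}\frac{\Delta'(y)}{\Delta(y)}\,dy\to c\theta\qquad(x\to\infty),
\]
so $Y_x/x\to c$ in probability.
Take $x=u/(3c)$.
Then $Y_x-r\in[u/4,u/2]$ with probability tending to one, so some $j$ in the required range has $\PP(Y_x=j)\ge1/u$.
As $\Delta(x)\ge1$, we get $p_j\ge u^{-1}x^{-r-u/2}\ge u^{-u}$, which proves the claim.

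Fix $u_0$ such that the claim holds from $u_0$ on, and $\Sigma$ contains all multiples of $q$ from $u_0/2$ on.
Start from $u$. While the current value is at least $u_0$, apply~\eqref{eq:good} to it and subtract $j-r$.
The values stay in $\Sigma$, are at most $n^2$, and shrink by a factor $3/4$ or better at each step.
So there are $O(\log n)$ steps, the values add up to at most $4u$, and the product of the chosen $p_j$ is at least $n^{-8u}$.
We stop at one of finitely many elements of $\Sigma$, for each of which we fix a representation in advance.
Padding with degrees equal to $r$, we obtain $j_1,\dots,j_L$ with sum $rL+u$ and $\prod p_{j_i}\ge n^{-8u}e^{-O(L)}$.
By~\eqref{eq:basic}, this sequence has probability at least $n^{-10u-2rL}e^{-O(RL)}$, and $u=O(RL^2)$.
\end{proof}

\begin{proposition}[Cost of conditioning]\label{prop:cost}
We have $\PP(S=N)\ge e^{-O(RL^3)}$.
\end{proposition}

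\begin{proof}
For a set $I$ of $L$ indices, put
\[
 u_I=(N-rn)-\sum_{i\notin I}(X_i-r)=(N-S)+\sum_{i\in I}(X_i-r).
\]
This is a multiple of $q$.
Let $A_I$ be the event that $u_I\in\Sigma$ and $u_I\le(L+1)K$.

Suppose that $A$ holds, and let $I$ index the $L$ largest variables.
The second expression gives $u_I\le(L+1)K$.
If all the variables in $I$ exceed $r$, it also gives $u_I\ge L$, so $u_I\in\Sigma$.
If not, all the variables outside $I$ equal $r$, and $u_I=N-rn\in\Sigma$.
Thus $A\subset\bigcup_IA_I$, and by Lemma~\ref{lem:near} some fixed $I$ has $\PP(A_I)=\Omega(n^{-L-7})$.

Now $u_I$ depends only on the variables outside $I$, and $S=N$ exactly when the variables in $I$ add up to $rL+u_I$.
Lemma~\ref{lem:greedy} gives $\PP(S=N)\ge\PP(A_I)\,e^{-O(RL^3)}$.
\end{proof}

\subsection{Asymptotic number of copies}

\begin{theorem}[Expected number, degree weights]\label{th:mean}
Assume~\eqref{A}, $n=O(m)$ and $m=O(n^{2-\eta})$ for some $\eta>0$.
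Then~\eqref{M} holds, and hence so does~\eqref{eq:mean}.
\end{theorem}

\begin{proof}
Here $R=\Theta(\rho)$, so $\mu_j\le\EE X^j=O(\rho^j)$.
Put $B=RL^4$, and call an event \emph{rare} if its probability is $e^{-\Omega(B)}$.
By Proposition~\ref{prop:cost}, a rare event for $(X_v)$ remains rare for $(D_v)$.

The event $\max_vX_v>B$ is rare by~\eqref{eq:basic}.
Fix $j$, and let $Z_v=(X_v)_j\mathbf 1_{X_v\le B}\in[0,B^j]$.
Then $0\le\mu_j-\EE Z_v\le\EE X^{j+1}/B=O(R^j/L)$.
By Hoeffding's inequality, the average of the $Z_v$ differs from its mean by more than $R^j/L$ with probability at most $2\exp(-2n/L^{8j+2})$.
This event is rare too, because $B=O(n^{1-\eta}L^4)$.
So, outside a rare event,
\[
 \max_vD_v\le B,\qquad \frac1n\sum_{v=1}^n(D_v)_{a_i}=\mu_{a_i}+O(R^{a_i}/L)\quad(1\le i\le k).
\]
Multiply these $k$ averages.
The $O(n^{k-1})$ tuples with a repeated vertex contribute $O(B^{2\ell}/n)$ to the product, and the others contribute $n^{-k}W_H$. Hence
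\[
 n^{-k}W_H=\prod_{i=1}^k\mu_{a_i}+O(R^{2\ell}/L).
\]
On the rare event we use $n^{-k}W_H\le N^{2\ell}$, which contributes $o(1)$ to the expectation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d\ge1$]
Apply Theorem~\ref{th:mean} with $\eta=1/d$, and then Proposition~\ref{prop:poisson}.
\end{proof}

\begin{rem}
If $d>1$, then $\chi\to\infty$ and $X/\rho\to1$ in probability, with all moments bounded, so $\mu_j\sim\rho^j$.
For $m\sim an^{2-1/d}$ the parameter is therefore $(2a)^{m(F)}/\aut{F}$, whatever the weights.
\end{rem}

\section{Extensions: trees and finite sets of weights}\label{sec:ext}

\subsection{When $m/n\to0$: trees}

In this range almost all degrees are $0$ or $1$, and a direct comparison of weights is enough.

\begin{theorem}[Expected number, sparse multigraphs]\label{th:sparse}
If $\delta_1>0$, $m\to\infty$ and $m=o(n)$, then~\eqref{M} holds.
\end{theorem}

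\begin{proof}
Since $\rho\to0$, we have $\delta_0>0$.
Rescaling $\Delta$ and its argument changes neither $G$ nor $X$, so we may assume $p_0=p_1=1$.
Then $\chi\sim\rho$ and $\mu_j=(\delta_j+o(1))\rho^j$.

For $\mathbf j=(j_1,\dots,j_k)$ with sum $s\le N$, let $Q(\mathbf j)=\PP(D_1=j_1,\dots,D_k=j_k)$.
Let $\beta_s$ be the probability that the first $k$ degrees are $0$ and the next $s$ are $1$.
Comparing weights, $\beta_s\prod p_{j_i}$ is the probability that the first $k$ degrees are $\mathbf j$ and the next $s$ are $0$.
The degrees are exchangeable and at most $N$ of them are nonzero, so
\begin{equation}\label{eq:sandwich}
 \Bigl(1-\frac{N}{n-k-N}\Bigr)^{s}Q(\mathbf j)\le\beta_s\prod_{i}p_{j_i}\le Q(\mathbf j).
\end{equation}
If $n_i$ denotes the number of vertices of degree $i$, then $\beta_s\le\EE(n_1)_s/(n)_s\le\rho^s$. Hence
\begin{equation}\label{eq:dom}
 Q(\mathbf j)\le\prod_ip_{j_i}(2\rho)^{j_i}\qquad\text{for all }\mathbf j.
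\end{equation}
The case $k=1$ gives $\EE(N-n_1)=n\sum_{j\ge2}j\,\PP(D_1=j)=O(n\rho^2)=o(N)$.
Thus $n_1/N\to1$ in probability, while $n_1\le N$ and $n_0\ge n-N$. For fixed $s$ it follows that
\[
 \beta_s=\EE\bigl((n_0)_k(n_1)_s\bigr)/(n)_{k+s}\sim\rho^s.
\]
Finally, $\EE W_H=(n)_k\sum_{\mathbf j}Q(\mathbf j)\prod_i(j_i)_{a_i}$.
By~\eqref{eq:sandwich}, the term $\mathbf j=(a_1,\dots,a_k)$ of the sum is $(\prod\delta_{a_i}+o(1))\rho^{2\ell}$.
All other nonzero terms have $s>2\ell$, and by~\eqref{eq:dom} they add up to $O(\rho^{2\ell+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} for $d<1$]
Here $m=o(n)$. Apply Theorem~\ref{th:sparse}, and then Proposition~\ref{prop:poisson}.
\end{proof}

\subsection{When degree one is forbidden: a counterexample}\label{sec:counter}

Let $\varphi(\theta)=\EE e^{i\theta X}$.
Condition~(C3) of~\cite{C18} requires that, for each $0<\varepsilon<\pi/2$, the integrals of $\varphi(\theta)^ne^{-iN\theta}$ over $[-\pi,\pi]$ and over $[-\varepsilon,\varepsilon]$ be asymptotically equivalent.

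\begin{proposition}[No Poisson law, stars]\label{prop:counter}
Let $\Delta(x)=1+x^2/2+x^3/6+\sum_{j\ge8}x^j/j!$, let $F$ be the star with four edges, and let $m=\lfloor n^{3/4}\rfloor$.
All hypotheses of~\cite[Theorem~9]{C18} hold and $\lambda_n(F)\to1/36$, but $\PP(G[F]=1)\to0$.
\end{proposition}

\begin{proof}
The star is strictly balanced of density $4/5$, and $\Delta^{(j)}(x)/\Delta(x)\to1$ for all $j$.
We have $\chi^2\sim\rho\sim2n^{-1/4}$ and $\mu_4\sim\chi^8/24$, so $\lambda_n(F)=n\mu_4/24\to1/36$.

For $\varepsilon\le|\theta|\le\pi$, the values $0,2,3$ of $X$ give
\[
 1-|\varphi(\theta)|^2\ge\PP(X=0)\PP(X=3)\,(2-\cos2\theta-\cos3\theta)=\Omega(\chi^3).
\]
So $|\varphi(\theta)|^n\le\exp(-\Omega(n^{5/8}))$ there.
The full integral equals $2\pi\PP(S=N)\ge e^{-O(L^3)}$ by Proposition~\ref{prop:cost}, and~(C3) follows.

Suppose that $G[F]=1$.
The centre of the copy has degree at least $8$.
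A fifth non-loop edge at the centre would give a second copy, so the centre carries two loops.
By~\eqref{eq:basic} and Proposition~\ref{prop:cost}, all degrees are at most $2L^4$ with probability tending to one.
Given such degrees, Proposition~\ref{prop:exact} bounds the probability of two loops at one vertex by $O(N^{-2}\sum_vD_v^4)=O(L^{12}/N)=o(1)$.
\end{proof}

\subsection{When the average degree is bounded: finite sets of weights}

The next result does not assume~\eqref{A}, so it applies to polynomials, periodic or not.

\begin{theorem}[Bounded average degree, trees and cycles]\label{th:finite}
Suppose that $\rho$ stays in a compact subinterval of $(r,\sup\{j:p_j>0\})$. Then~\eqref{M} holds. Consequently:
\begin{itemize}
\item[i)] a fixed multigraph with more edges than vertices is absent from $G$ with probability tending to one;
\item[ii)] $\EE G[T]=(1+o(1))\lambda_n(T)$ for every tree $T$;
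\item[iii)] the cycle $F$ of length $\ell$ satisfies~\eqref{eq:poisson}, with $\lambda_n(F)=(\mu_2/\rho)^\ell/(2\ell)$.
\end{itemize}
\end{theorem}

\begin{proof}
Now $\chi$ stays in a compact subset of $(0,\infty)$.
So $\EE e^X=O(1)$, Lemma~\ref{lem:near} applies, and each allowed degree has probability $\Theta(1)$.
Choose a finite set $J$ of allowed degrees and integers $(b_j)_{j\in J}$ with $\sum b_j=0$ and $\sum jb_j=q$.
With probability $\Omega(n^{-7})$, the event $A$ holds and, by Hoeffding's inequality, each $j\in J$ occurs at least $\sqrt n$ times among the $X_i$.
Changing the multiplicity of each $j\in J$ by $b_j(N-S)/q$ then alters $O(L)$ entries and makes the sum equal to $N$.
Hence there is a fixed set $I$ of $O(L)$ indices such that, with probability at least $n^{-O(L)}$, the variables outside $I$ can be completed to the total $N$ by values from $J$.
This gives $\PP(S=N)\ge n^{-O(L)}$.

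The proof of Theorem~\ref{th:mean} used only Proposition~\ref{prop:cost} and the bound on $\EE e^X$, so~\eqref{M} holds.
Items i) and ii) follow from~\eqref{eq:mean}; in ii), either $\lambda_n(T)=\Theta(\Phi_T)$ or both sides vanish.
Item iii) is Proposition~\ref{prop:poisson}.
\end{proof}

This contains~\cite[Theorem~8]{C18}.
The cycle parameter is printed there with $n/m$ in place of $1/\rho=n/(2m)$, but the general formula from which it is derived agrees with ours.

\section{Perspectives and limitations}

Proposition~\ref{prop:cost} is too rough to give the asymptotic total weight of the multigraphs, which the saddle-point method does provide in its range.
We have not treated the exact patchwork formulas of~\cite{C18}, its infinite families of subgraphs, or its power-law weights, for which $X$ has no exponential moment.
For trees with $\delta_1=0$, Proposition~\ref{prop:counter} rules out a general Poisson law, and we have not determined which limit laws occur.

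\end{document}
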